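\documentclass[a4paper]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\f}{\mathfrak f}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\im}{im}

\title{Triality and the Maximal Subgroup $F_4$ of $E_8$ in Characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Craven, Stewart and Thomas that $E_8$ in characteristic $3$ has exactly one class of maximal subgroups of type $F_4$, and that these act on the adjoint module with simple summands of dimensions $52$ and $196$. The subgroup is generated by three copies of $\Spin_9$ related by triality. It exists because the natural module for $\Spin_9$ has dimension divisible by $3$.
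\end{abstract}

\section{Introduction}

Seitz \cite{seitz1991} and Liebeck--Seitz \cite{liebeckseitz2004} determined the positive-dimensional maximal subgroups of the exceptional algebraic groups. In 2021, Craven, Stewart and Thomas \cite{cst} found a class that had been overlooked. The purpose of this note is to derive their theorem from elementary properties of spin groups.

\begin{thm}[Craven--Stewart--Thomas]\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $3$, and let $\mb G$ be the simple algebraic group of type $E_8$ over $k$. Up to conjugacy, there is exactly one maximal subgroup $\mb X$ of $\mb G$ that is simple of type $F_4$. It satisfies
\[ L(\mb G){\downarrow}\mb X\cong L_{\mb X}(1000)\oplus L_{\mb X}(0010).\]
The first summand is $L(\mb X)$, of dimension $52$, and the second has dimension $196$.
\end{thm}

(Subgroups are always closed, $L(\mb X)$ is the Lie algebra of $\mb X$, and $L_{\mb X}(\lambda)$ is the simple module of highest weight $\lambda$, in Bourbaki's labelling.)

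The first existence proof in \cite{cst} begins with the subgroup ${}^3\!D_4(2)$ of the Thompson group in $E_8(3)$. It uses Brauer characters and a computer calculation of invariant products, followed by a theorem that passes from a finite subgroup to one of positive dimension. The other existence proofs there rest on explicit root elements found by a computer search, for which one has to verify relations and determine the action on $L(\mb G)$. Uniqueness is deduced from this action with the help of the classification of irreducible subgroups in \cite{thomas}.

Our argument needs none of these. A diagonal subgroup $D_4$ of $D_4D_4<\mb G$, twisted by triality, has three $8$-dimensional submodules on $L(\mb G)$. Together with its Lie algebra they span a $52$-dimensional space $\f$, visibly stable under triality. This $D_4$ lies in a subgroup $B_4$, and the equation $9=0$ forces $B_4$ to stabilize $\f$ too. Hence $B_4$ and its images under triality generate a proper subgroup of $\mb G$, and this is $\mb X$.

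Most of the ingredients are old. The description of $E_8$ by spinors can be found in \cite{adams}, and its description by two trialities in \cite{bartonsudbery,elduque,landsbergmanivel}. The subgroups $D_4$ and $B_4$ that we use are known from \cite{liebeckseitz1996,thomas}, and the restriction to $B_4$ of the half-spin modules for $D_8$ is familiar in characteristic $0$ (compare \cite{gkrs}). We take from \cite[Section 2]{cst} the idea of proving uniqueness by recovering $L(\mb X)$ from $B_4<D_8$. It is also observed there, once $\mb X$ has been constructed, that the half-spin module splits under $B_4$. The new step is to prove this splitting directly, and to obtain $\mb X$ from it by triality. No results of these papers are assumed: we use only textbook facts about algebraic groups and Clifford algebras \cite{chevalley,jantzen,malletesterman}, stated as they are needed.

\medskip

From now on $k$ is algebraically closed of odd characteristic $p$, and $\mb G$ is of type $E_8$ over $k$. In Section \ref{s:exist} we construct $\mb X$ for $p=3$, find its action on $L(\mb G)$ and show that it is maximal. In Section \ref{s:unique} we prove uniqueness, with no hypothesis on the action on $L(\mb G)$. The same arguments explain why the prime must be $3$, and in the last section we record the following by-product. (We claim no novelty for $p>3$; compare \cite{liebeckseitz1996}.)

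\begin{prop}\label{prop:only3}
Let $p$ be odd. If $\mb G$ has a simple subgroup of type $F_4$ with finite centralizer, then $p=3$ and the subgroup is conjugate to $\mb X$.
\end{prop}

\section{From triality to \texorpdfstring{$F_4$}{F4}}\label{s:exist}

Let $V$ be a non-degenerate quadratic space of dimension $9$ and let $V_1$ be a non-degenerate hyperplane. Put $\mb J=\Spin(V)$ and $\mb H=\Spin(V_1)<\mb J$. Then $\mb H$ contains a maximal torus of $\mb J$, and hence the centre $\langle z\rangle$ of $\mb J$. The spin module $S$ for $\mb J$ is orthogonal of dimension $16$, and $z$ acts on it as $-1$. Its restriction to $\mb H$ is the sum of the half-spin modules $V_2$ and $V_3$. Fix a triality automorphism $\theta$ of $\mb H$ that stabilizes a maximal torus and twists $V_i$ into $V_{i+1}$, with subscripts read modulo $3$.

The following is well known, and we include the proof to make clear that it holds for $p=3$.

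\begin{lem}\label{l:clifford}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $U$ is a non-degenerate quadratic space of dimension $n$, and $0\leq r\leq n$ with $2r\neq n$, then $\Lambda^r(U)$ is a simple, self-dual module for $\SO(U)$.
\item As $\mb H$-modules, $V_{i+1}\otimes V_{i-1}\cong V_i\oplus\Lambda^3(V_i)$.
\item As $\mb J$-modules, $S\otimes S\cong\bigoplus_{r=0}^4\Lambda^r(V)$ and $\Lambda^2(S)\cong\Lambda^2(V)\oplus\Lambda^3(V)$.
\end{enumerate}
\end{lem}
\begin{proof}
An orthonormal basis of $U$ gives an orthonormal basis of $\Lambda^r(U)$. As $2r\neq n$, the diagonal matrices in $\SO(U)$ act on the basis vectors by distinct characters. The monomial matrices in $\SO(U)$ permute these vectors transitively up to sign, and (i) follows.

Since $p$ is odd, the Clifford algebra of $U$ is isomorphic to the exterior algebra as an $\SO(U)$-module, preserving parity. Also $\Lambda^r(U)\cong\Lambda^{n-r}(U)$. The odd part of the Clifford algebra of $V_1$ is $\Hom(V_2,V_3)\oplus\Hom(V_3,V_2)$, so $(V_2\otimes V_3)^{\oplus2}\cong(V_1\oplus\Lambda^3(V_1))^{\oplus2}$. This gives (ii) for $i=1$, and twisting by $\theta$ gives the other cases. The even part of the Clifford algebra of $V$ is $\End(S)$, which gives the formula for $S\otimes S$. Its simple summands have dimensions $1$, $9$, $36$, $84$ and $126$, so a submodule of dimension $120$ must be $\Lambda^2(V)\oplus\Lambda^3(V)$.
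\end{proof}

In particular, the seven $\mb H$-modules $L(\mb H)\cong\Lambda^2(V_1)$, $V_i$ and $\Lambda^3(V_i)$, of dimensions $28$, $8$ and $56$, are simple and self-dual. They are pairwise non-isomorphic, being distinguished by dimension and central character.

We turn to $\mb G$. Recall that $L(\mb G)$ is a faithful simple module with a non-degenerate invariant symmetric form, and that the Weyl group of $\mb G$ is the full isometry group of its root lattice. If $P$ and $Q$ are the weight and root lattices of $\mb H$, the usual coordinates for $E_8$ exhibit the root lattice, relative to a maximal torus $\mb T$, as
\[ \Gamma=\{(x,y)\in P\oplus P: x-y\in Q\}.\]
The roots are the $48$ vectors $(\alpha,0)$ and $(0,\alpha)$ with $\alpha$ a root of $\mb H$ and, for each $i$, the $64$ vectors $(\mu,\nu)$ with $\mu$ and $\nu$ weights of $V_i$. Grouping the root spaces accordingly, and placing $L(\mb T)$ in the first group, we obtain
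\[ L(\mb G)=L_0\oplus L_1\oplus L_2\oplus L_3.\]

The roots in $L_0\oplus L_1$ give a subsystem subgroup $\mb K$ of type $D_8$. It is the centralizer of an involution $t$, and is the image of a central isogeny $\pi:\Spin(W)\to\mb K$, where $W=V_1\perp V_1$. The eigenspaces of $t$ are
\[ L(\mb K)=L_0\oplus L_1\cong\Lambda^2(W)\qquad\text{and}\qquad\Delta=L_2\oplus L_3,\]
the second being a half-spin module. The two elements of $\Spin(W)$ lying over $-1_W$ can be labelled $\pm w$ so that $\ker\pi=\{1,w\}$. Under the action of $\mathrm O(W)$ on $\Spin(W)$, they are interchanged by the isometries of determinant $-1$.

Let $\pi_0$ be the composite $\mb H\times\mb H\to\Spin(W)\to\mb K$. Its image is the subsystem subgroup $D_4D_4$. It acts on $L_0$ as on $L(\mb H)\oplus L(\mb H)$, and on $L_i$ as on the outer tensor product $V_i\boxtimes V_i$ for $i=1,2,3$, as one sees from the weights. Define
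\[ \delta:\mb H\to\mb K,\qquad \delta(h)=\pi_0(\theta(h),\theta^{-1}(h)),\]
and put $\mb D=\delta(\mb H)$. Letting $\mb H$ act through $\delta$, we have $L_0\cong L(\mb H)^{\oplus 2}$ and $L_i\cong V_{i+1}\otimes V_{i-1}$. By Lemma \ref{l:clifford}(ii),
\begin{equation}\label{eq:decomp}
L_i=M_i\oplus N_i,\qquad M_i\cong V_i,\qquad N_i\cong\Lambda^3(V_i)\qquad(i=1,2,3).
\end{equation}
Our candidate for $L(\mb X)$ is the $52$-dimensional space
\[ \f=L(\mb D)\oplus M_1\oplus M_2\oplus M_3.\]
The next three lemmas supply elements of $\mb G$ that stabilize it.

\begin{lem}\label{l:tau}
There is an element $\tau\in\mb G$ that normalizes $\mb D$, stabilizes $L_0$, and cyclically permutes both the $M_i$ and the $N_i$. In particular, $\tau$ stabilizes $\f$.
\end{lem}
\begin{proof}
The isometry of $P\oplus P$ induced by $\theta\times\theta$ preserves $\Gamma$, so it is induced by some $\tau\in N_{\mb G}(\mb T)$. This element normalizes $D_4D_4$ and permutes $L_1,L_2,L_3$ cyclically. Its action on $D_4D_4$ lifts to an automorphism of the simply connected cover $\mb H\times\mb H$, which agrees with $\theta\times\theta$ on the maximal torus. Two such automorphisms differ by conjugation by an element of that torus. After multiplying $\tau$ by an element of $\mb T$, we therefore have $\tau\pi_0(g,h)\tau^{-1}=\pi_0(\theta(g),\theta(h))$, and so $\tau\delta(h)\tau^{-1}=\delta(\theta(h))$. Thus $\tau$ normalizes $\mb D$, and hence respects the decompositions \eqref{eq:decomp}.
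\end{proof}

\begin{lem}\label{l:B4}
The map $\delta$ extends to an embedding $\pi\rho:\mb J\to\mb K$, where $\rho:\mb J\to\Spin(W)$ makes $W$ isomorphic to $S$. Its image $\mb B$ satisfies $L(\mb B)=L(\mb D)\oplus M_1$, and both $L(\mb B)$ and $L(\mb K)/L(\mb B)$ are simple $\mb B$-modules.
\end{lem}
\begin{proof}
Through $h\mapsto(\theta(h),\theta^{-1}(h))$, the group $\mb H$ acts on $W$ as $V_2\perp V_3$, just as it does on $S$. An invariant form on a simple module is unique up to a scalar, so there is an $\mb H$-equivariant isometry $S\to W$. Thus $\mb H\to\SO(W)$ extends to $\mb J$. The extension lifts to a map $\rho:\mb J\to\Spin(W)$ because $\mb J$ is simply connected, and $\pi\rho$ extends $\delta$ because a homomorphism from a connected group has at most one lift.

As $z$ acts on $M_2$ as $-1$, and $L(\mb J)$ acts faithfully on $S$, the map $\pi\rho$ is an embedding. Now $L(\mb B)\cong\Lambda^2(V)$ restricts to $\mb H$ as $L(\mb H)\oplus V_1$, and $M_1$ is the only copy of $V_1$ in $L(\mb G)$, so $L(\mb B)=L(\mb D)\oplus M_1$. The last claim follows from Lemma \ref{l:clifford}(i) and (iii), since $L(\mb K)\cong\Lambda^2(S)$.
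\end{proof}

So far $p$ has been any odd prime. Here is the step that needs $p=3$.

\begin{lem}\label{l:nine}
If $p=3$ then $\mb B$ stabilizes $M_2\oplus M_3$, and hence stabilizes $\f=L(\mb B)\oplus M_2\oplus M_3$.
\end{lem}
\begin{proof}
As $\mb H$-modules, $\Delta\cong V_1\otimes(V_2\oplus V_3)\cong V_1\otimes S$ and $V\cong V_1\oplus k$. Since $\mb H$ contains a maximal torus of $\mb J$, the $\mb J$-modules $V\otimes S$ and $\Delta\oplus S$ have the same character, and so the same composition factors.

Let $v_1,\dots,v_9$ be an orthonormal basis of $V$, so that $v_j^2=1$ in the Clifford algebra. Clifford multiplication gives $\mb J$-homomorphisms
\begin{equation}\label{eq:maps}
S\xrightarrow{\ c\ }V\otimes S\xrightarrow{\ m\ }S,\qquad c(s)=\sum_{j=1}^9v_j\otimes v_js,\qquad m(v\otimes s)=vs.
\end{equation}
Here $c$ is injective, $m$ is surjective, and $mc(s)=9s=0$. Thus $S$ occurs at least twice as a composition factor of $V\otimes S$, and so it is a composition factor of $\Delta$.

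The form on $L(\mb G)$ is non-degenerate on the eigenspace $\Delta=M_2\oplus M_3\oplus N_2\oplus N_3$. These four $\mb H$-modules are simple, self-dual and pairwise non-isomorphic, so they are mutually orthogonal and each is non-degenerate. Any $\mb J$-submodule of $\Delta$ is a sum of some of them, and therefore has an orthogonal complement. Hence $\Delta$ is a semisimple $\mb J$-module, and has a submodule isomorphic to $S$. On restricting to $\mb H$ we see that this submodule is $M_2\oplus M_3$.
\end{proof}

\begin{prop}\label{prop:exist}
Let $p=3$. The group $\mb X=\langle\mb B,\ \tau\mb B\tau^{-1},\ \tau^2\mb B\tau^{-2}\rangle$ is simple of type $F_4$ and is maximal in $\mb G$. Moreover $L(\mb X)=\f$, and $L(\mb G){\downarrow}\mb X$ is as in Theorem \ref{thm:main}.
\end{prop}
\begin{proof}
Being generated by closed connected subgroups, $\mb X$ is closed and connected. It stabilizes $\f$ by Lemmas \ref{l:tau} and \ref{l:nine}, so $\mb X\neq\mb G$. The Lie algebras of the three generating subgroups are the spaces $L(\mb D)\oplus M_i$, so $\f\subseteq L(\mb X)$.

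We claim that $\f$ and $L(\mb G)/\f$ are simple $\mb X$-modules. Each is a sum $A_0\oplus A_1\oplus A_2\oplus A_3$ of pairwise non-isomorphic simple $\mb D$-modules, with $A_i$ coming from $L_i$. By Lemma \ref{l:B4}, $A_0\oplus A_1$ is a simple $\mb B$-submodule, namely $L(\mb B)$ or $L(\mb K)/L(\mb B)$. Applying $\tau$, each $A_0\oplus A_i$ with $i\neq0$ is a simple submodule for one of the three generating subgroups. A non-zero $\mb X$-submodule contains one of the four summands, hence contains $A_0$, and hence contains all four. This proves the claim.

It follows that every proper subgroup of $\mb G$ containing $\mb X$ has Lie algebra $\f$. In particular $L(\mb X)=\f$. As this is a simple module, $\mb X$ has no proper non-trivial connected normal subgroup. So $\mb X$ is simple of dimension $52$, and therefore of type $F_4$, with $\f\cong L_{\mb X}(1000)$. The submodule $\f^\perp\cong(L(\mb G)/\f)^*$ is simple of dimension $196$, whence $L(\mb G)=\f\oplus\f^\perp$.

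To identify $\f^\perp$, use a maximal torus of $\mb D$, which is also one of $\mb X$. The roots of $\mb X$ have squared lengths $2$ and $1$ in $P$. The longest weights of $\f^\perp$ are those of the $\Lambda^3(V_i)$ that are sums of three orthogonal unit vectors, so its highest weight has squared length $3$. The fundamental weights of $F_4$ have squared lengths $2,6,3,1$ and positive inner products, so this highest weight is $0010$.

Finally, a proper subgroup of $\mb G$ containing $\mb X$ has dimension $52$, and so lies in $N_{\mb G}(\mb X)$. This equals $\mb XC_{\mb G}(\mb X)$, as all automorphisms of the algebraic group $F_4$ are inner. An element of $C_{\mb G}(\mb X)$ acts trivially on $\f$, and as $\pm1$ on $\f^\perp$ by Schur's lemma and invariance of the form. The sign is $+$, because involutions of $\mb G$ have fixed spaces of dimension $120$ or $136$ on $L(\mb G)$. Thus $C_{\mb G}(\mb X)=1$, and $\mb X$ is maximal.
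\end{proof}

\section{Uniqueness of the maximal subgroup \texorpdfstring{$F_4$}{F4}}\label{s:unique}

Let $p$ be any odd prime again, and let $\mb Y$ be a simple subgroup of $\mb G$ of type $F_4$. We recall some of its subsystem subgroups. The long root subgroups generate $\mb E\cong\Spin_8$, and the short roots fall into three classes, the weights of the three $8$-dimensional modules for $\mb E$. Adjoining one class to the long roots gives a subgroup $\mb B_i\cong\Spin_9$, for $i=1,2,3$. These three subgroups are conjugate in $\mb Y$, and any two of them generate $\mb Y$. Their central involutions $t_1,t_2,t_3$ are the three involutions of $Z(\mb E)$, so $t_3=t_1t_2$.

We also recall the two classes of involutions in $\mb G$. Identify $\Gamma$ with the cocharacter lattice of $\mb T$, so that the involutions of $\mb T$ are the elements $\lambda(-1)$ with $\lambda\in\Gamma\setminus2\Gamma$. If $(\lambda,\lambda)\equiv0\pmod4$ then $\lambda(-1)$ is conjugate to $t$. Otherwise $\lambda(-1)=\alpha(-1)$ for a root $\alpha$, and the centralizer is $A_1E_7$, the roots of $E_7$ being those orthogonal to $\alpha$.

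\begin{lem}\label{l:involution}
The involution $t_1$ is conjugate in $\mb G$ to $t$.
\end{lem}
\begin{proof}
If not, we may assume that $t_1=\alpha(-1)$ for a root $\alpha$. Then $\mb B_1$ lies in $A_1E_7$, and so in the factor $E_7$. After conjugating by an element of $E_7$, we may write $t_2\in\mb B_1$ as $\lambda(-1)$ with $(\lambda,\alpha)=0$. Now $t_3=(\lambda+\alpha)(-1)$ and $(\lambda+\alpha,\lambda+\alpha)=(\lambda,\lambda)+2$. Thus $t_2$ and $t_3$ are not conjugate in $\mb G$, although they are conjugate in $\mb Y$.
\end{proof}

\begin{prop}\label{prop:unique}
If $C_{\mb G}(\mb Y)$ is finite, then some conjugate of $\mb Y$ contains $\mb B$ and has Lie algebra $\f$.
\end{prop}
\begin{proof}
By Lemma \ref{l:involution} we may assume that $t_1=t$, so $\mb B_1\leq\mb K$. Choose an isomorphism $\mb J\to\mb B_1$ taking $\mb H$ to $\mb E$, and lift it to $\rho':\mb J\to\Spin(W)$. We first determine $W$ as a $\mb J$-module via $\rho'$.

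The non-trivial simple $\mb J$-modules of dimension at most $16$ are $V$, $S$ and their Frobenius twists. Indeed, a dominant weight whose Weyl orbit has size at most $16$ is a multiple of one of the fundamental weights $\omega_1$ and $\omega_4$. For $i=1,4$ and $2\leq a<p$, the module $L_{\mb J}(a\omega_i)$ has the dominant weight $a\omega_i-\alpha_i$, which is not such a multiple. The assertion now follows from Steinberg's tensor product theorem. The simple Lie algebra $L(\mb J)$ acts faithfully on $W$, so it acts non-trivially on some composition factor, which must be $V$ or $S$. Any other factors are trivial, by dimension. Since $V$ is a simple Weyl module, it has no non-split extension with the trivial module \cite[II.2.12--2.14]{jantzen}. Hence either $W\cong V\perp k^7$ or $W\cong S$.

Suppose that $W\cong V\perp k^7$. Then $\mb B_1$ is centralized by the image of $\Spin_7$, so $C_{\mb G}(\mb B_1)$ has dimension at least $21$, as does its conjugate $C_{\mb G}(\mb B_2)$. Both lie in $C_{\mb G}(\mb E)$, which lies in $C_{\mb G}(t)=\mb K$. The fixed space of $\mb E$ on $L(\mb K)\cong\Lambda^2(V_1\oplus k^8)$ has dimension $28$, so $\dim C_{\mb G}(\mb E)\leq28$. Therefore
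\[ \dim C_{\mb G}(\mb Y)=\dim\bigl(C_{\mb G}(\mb B_1)\cap C_{\mb G}(\mb B_2)\bigr)\geq21+21-28>0,\]
contrary to hypothesis.

Thus $W\cong S$. An isomorphism of simple orthogonal modules can be scaled to an isometry, so some $g\in\mathrm O(W)$ conjugates $\rho$ to $\rho'$. Both $\rho(z)$ and $\rho'(z)$ lie over $-1_W$ and outside $\ker\pi$, so both equal $-w$. Hence $g$ fixes $-w$, and so $g\in\SO(W)$. It follows that $\mb B_1$ is conjugate to $\mb B$ in $\mb K$, and we may assume that $\mb B\leq\mb Y$.

Now $L(\mb Y)/L(\mb B)$ is a $16$-dimensional $\mb D$-submodule of $L(\mb G)/L(\mb B)$. By \eqref{eq:decomp} and Lemma \ref{l:B4}, the latter is a sum of simple modules of dimensions $8$, $8$, $28$, $56$, $56$ and $56$. Therefore $L(\mb Y)=L(\mb B)\oplus M_2\oplus M_3=\f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:exist}, only uniqueness remains. Let $\mb Y$ be a maximal subgroup that is simple of type $F_4$. Then $N_{\mb G}(\mb Y)=\mb Y$, so $C_{\mb G}(\mb Y)$ is finite, and by Proposition \ref{prop:unique} we may assume that $L(\mb Y)=\f$. The stabilizer of $\f$ is a proper subgroup of $\mb G$ containing $\mb X$, so it equals $\mb X$. Thus $\mb Y\leq\mb X$, and equality holds by dimension.
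\end{proof}

\section{Consequences}

We finish by showing that the maps \eqref{eq:maps} also account for the absence of $\mb X$ in larger characteristics. This is not needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:only3}]
The proof just given used the maximality of $\mb Y$ only to see that its centralizer is finite, so it settles the case $p=3$. Suppose that $p>3$. By Proposition \ref{prop:unique}, $\mb B$ stabilizes $\f\cap\Delta=M_2\oplus M_3$, so $S$ is a composition factor of $\Delta$.

Since $mc=9\neq0$, we have $V\otimes S=\im c\oplus\ker m$. Thus $\ker m$ has the same composition factors as $\Delta$, and by the Krull--Schmidt theorem it is self-dual and isomorphic to $\Delta$ as an $\mb H$-module. The argument in the last paragraph of the proof of Lemma \ref{l:nine} shows that $\ker m$ is semisimple, so $S\oplus S$ embeds in $V\otimes S$. But $\Hom_{\mb J}(S,V\otimes S)\cong\Hom_{\mb J}(V,S\otimes S)$ is $1$-dimensional by Lemma \ref{l:clifford}(iii), a contradiction.
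\end{proof}

\end{document}
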